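\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\def\c{\mathbb{C}}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\d{\mathbb{D}}
\def\cd{\overline{\mathbb{D}}}
\def\I{\mathfrak{I}}
\def\Agot{\mathfrak{A}_*}
\def\pgot{\mathfrak{p}}
\def\Ncal{\mathcal{N}}
\def\Mcal{\mathcal{M}}
\def\Dcal{\mathcal{D}}
\def\Hcal{\mathcal{H}}
\def\Ocal{\mathcal{O}}
\def\Scal{\mathcal{S}}
\def\Xcal{\mathcal{X}}
\def\dist{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-orientable minimal surfaces and Ahlfors functions]{Complete non-orientable minimal surfaces in $\r^3$ and Ahlfors functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

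\begin{document}

\begin{abstract}
We give short proofs of two theorems of Alarc\'on and L\'opez on complete non-orientable minimal surfaces in $\r^3$ with prescribed topology, flux, and asymptotic behavior. Both follow from one explicit perturbation of the spinor of the surface by high powers of an Ahlfors function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complete minimal surface in $\r^3$ can be bounded, and it can even extend continuously to a compact boundary. The known constructions of such surfaces are long, especially in the non-orientable case. The purpose of this paper is to derive the two main results of Alarc\'on and L\'opez \cite{AL} directly from classical function theory.

The first of them provides compact complete examples of every finite non-orientable topological type.

\begin{theorem}[\cite{AL}]\label{th:intro-compact}
Every open non-orientable smooth surface $\Scal_0$ of finite topology contains a relatively compact domain $\Scal$, homeomorphic to $\Scal_0$, which admits a continuous map $X\colon\overline\Scal\to\r^3$ such that $X|_\Scal$ is a complete minimal immersion and $X(\overline\Scal\setminus\Scal)$ has Hausdorff dimension $1$. Any flux can be prescribed for $X|_\Scal$.
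\end{theorem}

The subject starts with Nadirashvili's complete bounded minimal disc \cite{Na}. Orientable compact complete surfaces were found in \cite{MN,A,AL-Israel}. The proof in \cite{AL} cuts the boundary into short arcs, applies the Runge--Mergelyan theorem for non-orientable minimal surfaces \cite{AL-RM} to each of them in turn, and trims the domain.

Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL} later obtained complete non-orientable surfaces in $\r^n$ with given conformal structure and Jordan boundary, by adapting the Riemann--Hilbert method of \cite{AF15,ADFL}. In that method one deforms the surface on small discs along the boundary and glues the deformations to the rest by holomorphic sprays. To gain length one also attaches arcs to the boundary, applies a Mergelyan theorem for minimal surfaces, and exposes boundary points as in \cite{FW}. The recent paper \cite{AF26} follows the same scheme.

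The second result concerns proper projections and allows any topology.

\begin{theorem}[\cite{AL}]\label{th:intro-proper}
For every open non-orientable smooth surface $\Scal$ and every convex domain $\Dcal\subset\r^2$ there is a complete minimal immersion $X=(X_1,X_2,X_3)\colon\Scal\to\r^3$ such that $(X_1,X_2)$ maps $\Scal$ properly into $\Dcal$. Any flux can be prescribed for $X$.
\end{theorem}

The proof in \cite{AL} needs a second arc-by-arc construction, based on approximation with one coordinate fixed. See \cite{FMM,AFL} for proper non-orientable surfaces in convex domains of space.

Our proofs use a single deformation. We write the Weierstrass data on the orientable double cover in terms of a spinor $s$, and replace $s$ by
\begin{equation}\label{eq:intro}
s+\sqrt{2N}\,f^N a(\,\cdot\,,f^{2N}),\qquad N\gg 1,
\end{equation}
where $f$ is a holomorphic function of modulus one on the boundary and $a$ is polynomial in its second variable. On the disc, with $f(z)=z$, this is essentially the formula of Alarc\'on and Forstneri\v c \cite[Lemma 3.1]{AF15} and of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c, and L\'opez \cite[Lemma 3.1]{ADFL}, which is the closest earlier work. We add two observations.
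\begin{itemize}
\item If $f$ is a symmetrized Ahlfors function, then \eqref{eq:intro} makes sense on the whole surface and respects the deck transformation. Nothing has to be glued.
\item The perturbation acts along the entire boundary at once, and the formula itself shows that every path to the boundary gains a definite length. No arcs or exposed points are needed for this.
\end{itemize}
Both theorems then follow from the same estimate, applied to flat discs for Theorem \ref{th:intro-compact} and to one piece of a catenoid for Theorem \ref{th:intro-proper}. We quote no approximation theorem for minimal surfaces. We also recover the more precise versions of both theorems given in \cite{AL}, as well as the Jordan boundaries of \cite{AFL}; since it rests on spinors, the argument is limited to $\r^3$.

The remaining ideas are known. The use of Pythagoras' theorem is Nadirashvili's \cite{Na}. Baire's theorem replaces a recursion as in \cite{AL-generic}. The treatment of periods, arcs, and general position follows \cite{AF14,ADFL}, and non-flat discs were used to obtain properness in \cite{ADFL19}. For spinors on non-orientable surfaces see \cite{KS}.

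\subsection*{Outline of the paper}
Sec.\ \ref{sec:prelim} contains the notation and three lemmas on spinors, periods, and handles. In Sec.\ \ref{sec:compact} we estimate the perturbation \eqref{eq:intro} and prove Theorem \ref{th:intro-compact}. Theorem \ref{th:intro-proper} is proved in Sec.\ \ref{sec:proper}.

\section{Preliminaries}\label{sec:prelim}

We write $\d$ for the unit disc, $bM$ for the boundary of $M$, and $\Ocal(W)$ for the holomorphic functions on $W$. The norms $\|\cdot\|_{0,K}$ and $\|\cdot\|_{1,K}$ are the $\mathcal C^0$ and $\mathcal C^1$ norms on a compact set $K$, taken with respect to a fixed metric. The dot and cross products on $\c^3$ are complex bilinear. Surfaces and domains are connected.

\subsection{Riemann surfaces with an involution}\label{sec:riemann}

A compact subset $K$ of an open Riemann surface $W$ is {\em Runge} if no component of $W\setminus K$ is relatively compact. A domain in $W$ is Runge if its complement has no compact component. We use three classical facts.
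\begin{enumerate}[\rm (F1)]
\item If $K$ is Runge in $W$, then every continuous function on $K$ that is holomorphic in the interior is a uniform limit of functions in $\Ocal(W)$ (Mergelyan--Bishop \cite{Bi}).
\item $W$ carries a holomorphic $1$-form without zeros. Every homomorphism $H_1(W,\z)\to\z$ is the winding number of a holomorphic function without zeros. Functions in $\Ocal(W)$ take arbitrary values on finite sets. (See \cite[\S\S 26--28]{Fo}.)
\item If $M\Subset W$ is a domain with real analytic boundary, then there is a holomorphic function $f$ near $\overline M$ with $|f|<1$ on $M$ and $|f|=1$ on $bM$ (Ahlfors \cite{Ah}, together with Schwarz reflection). By Hopf's lemma, $df\neq0$ on $bM$.
\end{enumerate}

From now on $\Ncal$ is an open Riemann surface and $\I\colon\Ncal\to\Ncal$ is an antiholomorphic involution with no fixed point. Every open non-orientable surface is of the form $\Ncal/\I$: lift a Riemannian metric to its orientable double cover. A set $A$ is {\em invariant} if $\I(A)=A$. A function or $1$-form $\omega$ with values in $\c^n$ is {\em invariant} if $\I^*\omega=\overline\omega$. The average $\frac12(\omega+\overline{\I^*\omega})$ is always invariant, and it is holomorphic if $\omega$ is.

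A {\em bordered domain} is an invariant domain $M\Subset\Ncal$ with smooth boundary. Since $\I$ reverses the boundary orientation and has no fixed point, it maps no boundary curve to itself. We can therefore write $bM=\Gamma\cup\I(\Gamma)$, where $\Gamma$ is a union of boundary curves disjoint from $\I(\Gamma)$.

\begin{definition}\label{def:admissible}
Let $R$ be the closure of a bordered domain, or a pair of disjoint closed discs exchanged by $\I$. A connected set $S$ is {\em admissible}, with {\em body} $R$, if $S=R$ or $S=R\cup\gamma\cup\I(\gamma)$. Here $\gamma$ is a smooth Jordan arc, disjoint from $\I(\gamma)$, which meets $R$ transversely at its two endpoints and nowhere else. A {\em thickening} of $S$ is a bordered domain whose closure is a regular neighborhood of $S$.
\end{definition}

Let $R_0$ be the closure of a Runge bordered domain, or a pair of discs as above. The surface $\Ncal/\I$ is obtained from $R_0/\I$ by attaching collars and bands, and in the second case we take the first band to be twisted. This gives an exhaustion
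\begin{equation}\label{eq:exhaustion}
R_0\subset U_1\Subset U_2\Subset\cdots,\qquad \textstyle\bigcup_j U_j=\Ncal,
\end{equation}
by Runge bordered domains, in which $U_1$ is a thickening of an admissible set with body $R_0$, and $U_{j+1}$ is a thickening of an admissible set with body $\overline U_j$. If $U_j$ is itself a thickening of $\overline M$, we may use $\overline M$ as the body instead, by prolonging the arcs across the collar $\overline U_j\setminus M$. If $\Ncal$ has finite topology, then $U_j/\I$ is diffeomorphic to $\Ncal/\I$ for large $j$.

\subsection{Invariant minimal immersions and spinors}\label{sec:spinors}

Minimal immersions of $\Ncal/\I$ that are conformal correspond to invariant conformal minimal immersions of $\Ncal$; see \cite{Me}. We denote by $\Mcal_\I(A)$ the set of invariant conformal minimal immersions into $\r^3$ defined near an invariant set $A$, and by $\dist_X$ the distance induced by $X$. Put
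\[
\Agot=\{z\in\c^3\setminus\{0\}\colon z\cdot z=0\}.
\]
A {\em null form} is a $(1,0)$-form whose coefficient in each holomorphic chart takes values in $\Agot$. On an admissible set we require null forms to be continuous on the body, holomorphic in its interior, and piecewise continuous on the arcs.

If $X\in\Mcal_\I(A)$, then $\Phi=2\partial X$ is an invariant holomorphic null form, $dX=\Re\Phi$, and the length element of $X$ is $|\Phi|/\sqrt2$. Conversely, let $\Phi$ be an invariant holomorphic null form on an invariant domain, with $\Re\Phi$ exact. Then $X=\Re\int\Phi$ is a conformal minimal immersion. It is invariant, because the constant $X\circ\I-X$ equals its own negative. The {\em flux} $\pgot_X(\alpha)=\Im\int_\alpha\Phi$ satisfies $\pgot_X\circ\I_*=-\pgot_X$. By a {\em flux map} we mean any homomorphism from the first homology group to $\r^3$ with this symmetry. These are the fluxes meant in Theorems \ref{th:intro-compact} and \ref{th:intro-proper}.

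We call $\Phi$ (or $X$) {\em nonflat} if on no component of the body is $\Phi$ parallel to a fixed vector $c\in\Agot$. This is automatic when $\Phi$ is invariant and the body is connected: $\overline c$ would be parallel to $c$, and then $c\cdot\overline c=0$.

The map
\[
Q\colon\c^2\to\c^3,\qquad Q(u,v)=\big(u^2-v^2,\;i(u^2+v^2),\;2uv\big),
\]
restricts to the universal covering $\c^2\setminus\{0\}\to\Agot$, which has two sheets. The group $\pi_1(\Agot)=\z_2$ is generated by the loop $t\mapsto e^{it}z$. The conjugate linear map $J(u,v)=i(-\overline v,\overline u)$ satisfies $J^2=-1$ and $Q\circ J=\overline Q$.

\begin{lemma}\label{lem:spinor}
Let $W$ be a thickening of an admissible set $S$, and let $\Phi$ be a continuous invariant null form on $S$. Then $\Phi=Q(s)\theta$, where $\theta$ is a holomorphic $1$-form on $W$ without zeros and $s\colon S\to\c^2$ is continuous and holomorphic in the interior. Moreover, there is $\lambda\in\Ocal(W)$ such that
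\[
\tau w=\lambda\, J(w\circ\I)
\]
is an involution on $\c^2$-valued maps $w$, and $\tau s=s$. Calling $w$ {\em real} if $\tau w=w$, we have:
\begin{enumerate}[\rm (a)]
\item If $w$ is real, then $Q(w)\theta$ is invariant, and $gw$ is real for every invariant function $g$.
\item Every real continuous map $S\to\c^2$ that is holomorphic in the interior is a uniform limit of real holomorphic maps $W\to\c^2$ having no zeros on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta$ as in (F2). The obstruction to lifting $\Phi/\theta$ through $Q$ is a homomorphism from the free group $H_1(S,\z)=H_1(W,\z)$ to $\z_2$. We remove it by multiplying $\theta$ by a holomorphic function with suitable winding numbers, and let $s$ be a lift.

Invariance of $\Phi$ says that $Q(s)\theta=Q(J(s\circ\I))\,\overline{\I^*\theta}$. Hence $s=\lambda J(s\circ\I)$ for a continuous square root $\lambda$ of $\overline{\I^*\theta}/\theta$ on $S$. As $W$ deformation retracts to $S$, this root extends holomorphically to $W$. The operator $\tau^2$ is multiplication by the holomorphic function $-\lambda\,\overline{\lambda\circ\I}$. This function is $1$ on $S$ because $\tau s=s$, so it is $1$ on $W$. Part (a) follows from
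\[
Q(\tau w)\theta=\overline{\I^*(Q(w)\theta)},\qquad \tau(gw)=\overline{g\circ\I}\;\tau w.
\]

For (b), approximate by a holomorphic map using (F1) and apply $\frac12(1+\tau)$. This gives a real holomorphic approximation $w$, whose zeros we must remove. Real holomorphic maps take every value $v$ at any given point $q$: use $b+\tau b$ with $b(q)=v$ and $b(\I(q))=0$. So some finite dimensional real vector space $\mathcal V$ of such maps evaluates onto $\c^2$ at every point near $S$. There the map $(q,b)\mapsto w(q)+b(q)$ is a submersion, and its zero set has dimension $\dim\mathcal V-2$. Thus $w+b$ has no zeros on $S$ for almost every $b\in\mathcal V$.
\end{proof}

\subsection{Periods}\label{sec:periods}

For $h\in\c^3$, let $e^h\in SO(3,\c)$ be the exponential of the linear map $z\mapsto h\times z$. If $h$ is an invariant holomorphic map and $\Phi$ is an invariant null form, then $e^h\Phi$ is again an invariant null form. The periods $[\Phi]$ of an invariant form on an admissible set $S$ lie in the real vector space
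\[
H=\{\wp\in\mathrm{Hom}(H_1(S,\z),\c^3)\colon \wp\circ\I_*=\overline\wp\}.
\]
By de Rham's theorem and averaging, every element of $H$ comes from a smooth closed invariant form near $S$. A {\em core} of $S$ is a finite embedded graph $C\subset S$ that is a deformation retract of $S$ and whose edges are smooth arcs meeting the interior of the body. It is Runge in any thickening of $S$.

\begin{lemma}\label{lem:periods}
Let $W$ be a thickening of an admissible set $S$ with body $R$, and let $\Phi$ be a nonflat invariant null form on $S$.
\begin{enumerate}[\rm (a)]
\item Let $\omega$ be a closed invariant $\c^3$-valued $1$-form on $W$, and let $P\subset R$ be finite. There is an invariant $h\in\Ocal(W)^3$ such that $h\times\Phi$ and $\omega$ have the same integrals over all loops in $S$ and over all paths in $S$ with endpoints in $P$.
\item Fix a core $C$. If $\Psi$ is an invariant null form on $S$ and $\epsilon=\int_C|\Psi-\Phi|$ is small enough, then there is an invariant $h\in\Ocal(W)^3$ with $[e^h\Psi]=[\Phi]$ and $\|h\|_{0,S}=O(\epsilon)$. The implied constants do not depend on $\Psi$.
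\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $P$ is invariant. Choose a core $C$ having the points of $P$ among its vertices. We claim that the integrals of $h\times\Phi$ over the edges $\alpha$ of $C$ take arbitrary values as $h$ ranges over $\Ocal(W)^3$. Otherwise there are vectors $c_\alpha\in\c^3$, not all zero, with
\[
\sum_\alpha\int_\alpha h\cdot(\Phi\times c_\alpha)=0\qquad\text{for all } h\in\Ocal(W)^3.
\]
By (F1) the same holds for all continuous $h$ on $C$, so $\Phi\times c_\alpha=0$ along $\alpha$. By the identity theorem this contradicts nonflatness. Hence some $h\in\Ocal(W)^3$ gives the required integrals. Since $S$, $P$, $\Phi$, and $\omega$ are invariant, so does $\overline{h\circ\I}$, and we take the average.

(b) By (a), there is a real vector space $\Hcal$ of invariant holomorphic maps on which $h\mapsto[h\times\Phi]$ is an isomorphism onto $H$. This is the derivative at $0$ of $h\mapsto[e^h\Phi]$. On the unit ball of $\Hcal$, the $H$-valued map $h\mapsto[e^h\Psi]$ differs from $h\mapsto[e^h\Phi]$ by $O(\epsilon)$ in the $\mathcal C^1$ norm. The inverse function theorem concludes the proof.
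\end{proof}

\subsection{Extension along arcs}\label{sec:arcs}

The next lemma serves only to create topology and flux.

\begin{lemma}\label{lem:arc}
Let $S=R\cup\gamma\cup\I(\gamma)$ be admissible, let $X\in\Mcal_\I(R)$ be nonflat, and let $\pgot$ be a flux map on $S$ extending $\pgot_X$. Let $\Omega\subset\r^3$ be a domain containing the images under $X$ of the endpoints of $\gamma$. Then $X$ is a $\mathcal C^1$ limit on $R$ of immersions $Y\in\Mcal_\I(S)$ with $\pgot_Y=\pgot$ and $Y(\gamma)\subset\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,1]\to\Ncal$ go from $p$ to $q$, and put $\Phi=2\partial X$. Represent $\pgot$ by a closed real form $\omega$ near $S$ with $\I^*\omega=-\omega$. On $R$ we have $\Im\Phi-\omega=dG$, and by antisymmetrizing we may take $G\circ\I=-G$. Put $F=G(q)-G(p)+\int_\gamma\omega$. For any invariant extension of $\Phi$ to $S$ such that
\begin{equation}\label{eq:arc}
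\int_\gamma\Phi=X(q)-X(p)+iF,
\end{equation}
the form $\Phi-i\omega$ has a primitive on $S$ extending $X+iG$. In particular $[\Phi]=i\pgot$.

Choose a piecewise linear path $c\colon[0,1]\to\Omega$ from $X(p)$ to $X(q)$. The step function $c'+iF$ has the integral required in \eqref{eq:arc}. Since $\Agot$ is a complex cone spanning $\c^3$, each value of $c'+iF$ is an average of finitely many points of $\Agot$. By alternating rapidly among these points we get a step function $\psi\colon[0,1]\to\Agot$ with the same integral and with $X(p)+\Re\int_0^t\psi\in\Omega$ for all $t$. Extend $\Phi$ to $S$ by $\gamma^*\Phi=\psi\,dt$ and invariance.

As $\Agot$ is connected, we can remove the jumps of $\Phi$ by changes on the arcs that are arbitrarily small in $L^1$. Lemma \ref{lem:spinor} then gives invariant holomorphic null forms $\Psi_n$, each defined near $S$, which converge to $\Phi$ uniformly on $R$ and in $L^1$ on the arcs. By Lemma \ref{lem:periods}(b) we may assume that $[\Psi_n]=i\pgot$. Take $Y=X(p)+\Re\int_p\Psi_n$ with $n$ large.
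\end{proof}

\section{Compact complete minimal immersions}\label{sec:compact}

Throughout this section $M$ is a bordered domain with real analytic boundary $bM=\Gamma\cup\I(\Gamma)$, and $p_0\in M$ is a fixed point. We shall deduce Theorem \ref{th:intro-compact} from the following statement.

\begin{theorem}\label{th:compact}
Given $X\in\Mcal_\I(\overline M)$ and $\epsilon>0$, there is a continuous invariant map $Y\colon\overline M\to\r^3$ such that:
\begin{itemize}
\item $\|Y-X\|_{0,\overline M}<\epsilon$.
\item $Y|_M$ is a complete conformal minimal immersion with $\pgot_Y=\pgot_X$.
\item $Y|_\Gamma$ is injective, and $Y(bM)$ has Hausdorff dimension $1$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{AL}. There $X$ is given on the closure of a bordered domain $U$, and one also asks for $\mathcal C^1$ approximation on a compact set $K\subset U$ and for a boundary image close to $X(bU)$ in the Hausdorff distance. It suffices to choose $K\subset M\Subset U$ with $\overline U\setminus M$ a thin collar, and to use the interior estimates for harmonic functions.
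\end{remark}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:main}
Let $X\in\Mcal_\I(\overline M)$, and let $A\colon\Gamma\to SO(3)$ be continuous. Let $E$ be a conformal minimal immersion of a neighborhood of $\cd$ into $\r^3$, with $E(0)=0$ and with length element at least $\delta|d\xi|$ on $\cd$. Given a compact set $K\subset M$ and $\epsilon>0$, there is $Y\in\Mcal_\I(\overline M)$ with $\pgot_Y=\pgot_X$ such that:
\begin{enumerate}[\rm (i)]
\item $\|Y-X\|_{1,K}<\epsilon$.
\item For $p\in\Gamma$, the point $Y(p)$ is within $\epsilon$ of the curve $X(p)+A(p)E(b\d)$.
\item For $q\in\overline M$, the point $Y(q)$ is within $\epsilon$ of $X(q)$ or of one of the discs $X(p)+A(p)E(\cd)$, $p\in\Gamma$.
\item $\dist_Y(p_0,bM)>\dist_X(p_0,bM)+\delta-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/5$ and $\Phi=2\partial X$, and fix a core $C\subset M$ of $\overline M$. Take $f$ as in (F3) and replace it by $f\cdot\overline{f\circ\I}$, so that $f$ is invariant. On a thickening $W$ of $\overline M$ where $f$ is holomorphic, write $\Phi=Q(s)\theta$ as in Lemma \ref{lem:spinor}. Near $bM$ we have $\theta=\kappa\,df/f$, where $\kappa$ is holomorphic and has no zeros.

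For $r<1$ close to $1$, put $M_r=\{q\in M\colon|f(q)|<r\}$. Then $\overline M\setminus M_r=T\cup\I(T)$, where $T$ is a collar of $\Gamma$ with coordinates $(p,t)\in\Gamma\times[r,1]$ such that $f(p,t)=tf(p)$. The arcs on which $p$ is constant will be called {\em radial}.

\smallskip
\noindent{\em Step 1: the coefficient $a$.}
For a continuous function $c\colon\Gamma\to b\d$, write
\[
E_p(\xi)=A(p)E(c(p)\xi),\qquad 2\partial E_p=\psi(p,\xi)\,d\xi.
\]
Then $\psi\colon\Gamma\times\cd\to\Agot$ and $|\psi|\ge\sqrt2\,\delta$. Since $\psi(p,0)$ is $c(p)$ times a vector independent of $c$, we can choose the winding number of $c$ on each component of $\Gamma$ so that $\psi/\kappa$ lifts through $Q$. Thus $\psi=\kappa Q(\sigma)$, where $\sigma\colon\Gamma\times\cd\to\c^2$ is continuous, and holomorphic in $\xi$.

The algebra $\Ocal(W)[1/f]$ is dense in the continuous functions on $bM$. Indeed, let $u$ be continuous. For each $\zeta\in b\d$, (F2) gives $u_\zeta\in\Ocal(W)$ equal to $u$ on the finite set $bM\cap f^{-1}(\zeta)$, hence close to $u$ on the nearby fibers. So $u$ is close to a finite sum $\sum_j(\chi_j\circ f)u_{\zeta_j}$, where $\{\chi_j\}$ is a partition of unity on $b\d$. Now approximate each $\chi_j$ by a Laurent polynomial.

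Approximate $\sigma$ by a polynomial in $\xi$ with continuous coefficients on $\Gamma$. Extend the coefficients to real maps on $bM$, approximate these in $\Ocal(W)[1/f]^2$, and apply $\frac12(1+\tau)$. We obtain a uniform approximation of $\sigma$ on $\Gamma\times\cd$ of the form
\[
a(q,\xi)=\sum_{k=0}^d a_k(q)\,\xi^k,
\]
where, for some integer $m$, all the maps $f^ma_k$ are real and holomorphic on $W$. Choosing first $a$ and then $r$, we arrange that $K\cup C\cup\{p_0\}\subset M_r$ and
\begin{gather}
|\kappa(q)Q(a(q,\xi))-\psi(p,\xi)|<\eta\qquad\text{for all } q=(p,t)\in T,\ \xi\in\cd,\label{eq:a}\\
\mu\log(1/r)<\eta,\qquad\text{where }\mu=\max_T|\kappa Q(s)|.\label{eq:r}
\end{gather}
By \eqref{eq:r}, radial arcs have $X$-length less than $\eta$. All these data now remain fixed, and $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$.

\smallskip
\noindent{\em Step 2: the perturbation.}
For integers $N\ge m$, the map
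\[
s_N=s+\sqrt{2N}\,f^N a(\,\cdot\,,f^{2N})
\]
is real and holomorphic near $\overline M$. We have $s_N=O(\sqrt N)$ on $\overline M$, and $s_N-s=O(\sqrt N\,r^N)$ on $\overline M_r$. By Lemma \ref{lem:spinor}(b), there is a real holomorphic map $\tilde s_N$ without zeros on $\overline M$ such that $\|\tilde s_N-s_N\|_{0,\overline M}<2^{-N}$. The invariant null form $Q(\tilde s_N)\theta$ is exponentially close to $\Phi$ on $C$. Lemma \ref{lem:periods}(b) therefore gives an exponentially small $h_N$ such that $\Phi_N=e^{h_N}Q(\tilde s_N)\theta$ has the periods of $\Phi$. As $Q(\tilde s_N)=O(N)$,
\begin{equation}\label{eq:PhiN}
\Phi_N-Q(s_N)\theta\to0\quad\text{uniformly on }\overline M.
\end{equation}
The immersions $Y_N=X(p_0)+\Re\int_{p_0}\Phi_N$ belong to $\Mcal_\I(\overline M)$, have the flux of $X$, and converge to $X$ in $\mathcal C^1(\overline M_r)$. This gives (i), and also (iii) for $q\in\overline M_r$, when $N$ is large.

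\smallskip
\noindent{\em Step 3: the estimate on the collar.}
On $T$ put $\xi=f^{2N}$, so that $d\xi=2Nf^{2N}df/f$. Since $Q$ is quadratic,
\[
Q(s_N)\theta=\kappa\,Q(a(\,\cdot\,,\xi))\,d\xi+\big(\kappa Q(s)+O(\sqrt N\,t^N)\big)\frac{df}f.
\]
Together with \eqref{eq:a} and \eqref{eq:PhiN} this gives
\begin{equation}\label{eq:key}
|\Phi_N-\psi(p,\xi)\,d\xi|\le g_N(t)\Big|\frac{df}f\Big|,\qquad g_N(t)=2N\eta\,t^{2N}+\mu+O(\sqrt N\,t^N)+o(1).
\end{equation}
By \eqref{eq:r}, for large $N$ we have
\begin{equation}\label{eq:g}
\int_r^1g_N(t)\frac{dt}t\le\eta+\eta+O(N^{-1/2})+o(1)<3\eta.
\end{equation}

Integrate \eqref{eq:key} along the radial arc from $(p,r)$ to $q=(p,t)$, on which $\Re(\psi(p,\xi)d\xi)$ is the differential of $E_p(\xi)$. At the initial point, $E_p(\xi)\to0$ and $Y_N\to X$ uniformly in $p$. Also $|X(p,r)-X(p)|<\eta$. Hence, for large $N$,
\[
\big|Y_N(q)-X(p)-E_p(f(q)^{2N})\big|<5\eta\qquad\text{for all } q=(p,t)\in T.
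\]
This proves (ii) and, by invariance, the rest of (iii).

Finally, $|df/f|\ge|dt|/t$. By \eqref{eq:key}, the length element of $Y_N$ on $T$ is therefore at least the positive part of $2N\delta\,t^{2N}-g_N(t)$ times $|dt|/t$. Along any path that crosses $T$, radial or not, $t$ takes all values in $[r,1]$. By \eqref{eq:g}, such a path has $Y_N$-length at least
\[
\int_r^1\big(2N\delta\,t^{2N}-g_N(t)\big)\frac{dt}t>\delta(1-r^{2N})-3\eta.
\]
The same holds for $\I(T)$. Every path from $p_0$ to $bM$ first reaches $bM_r$ and afterwards crosses $T$ or $\I(T)$, and
\[
\dist_{Y_N}(p_0,bM_r)\to\dist_X(p_0,bM_r)\ge\dist_X(p_0,bM)-\eta.
\]
So $Y=Y_N$ also satisfies (iv) when $N$ is large.
\end{proof}

We first apply the lemma to flat discs.

\begin{lemma}\label{lem:long}
Given $X\in\Mcal_\I(\overline M)$ and $\epsilon,\Lambda>0$, there is $Y\in\Mcal_\I(\overline M)$ with $\pgot_Y=\pgot_X$, $\|Y-X\|_{0,\overline M}<\epsilon$, and $\dist_Y(p_0,bM)>\Lambda$.
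\end{lemma}

\begin{proof}
Fix an integer $n>(4\Lambda/\epsilon)^2$, and put $\delta=\epsilon/(2\sqrt n)$ and $E(\xi)=\delta(\Re\xi,\Im\xi,0)$. Starting from $X^0=X$, we construct $X^k\in\Mcal_\I(\overline M)$ with the flux of $X$ and
\[
\|X^k-X\|_{0,\Gamma}^2\le2k\delta^2,\qquad \dist_{X^k}(p_0,bM)\ge k\delta/2.
\]
Suppose that $X^k$ is given. A smooth curve in $\r^3$ has empty interior, so there are arbitrarily small $v\in\r^3$ such that $\nu=X^k-X+v$ has no zeros on $\Gamma$. The bundle $SO(3)\to\mathbb S^2$, $A\mapsto Ae_3$, has connected fibers. Hence there is a continuous $A\colon\Gamma\to SO(3)$ with $Ae_3=\nu/|\nu|$.

Let $X^{k+1}$ be given by Lemma \ref{lem:main}, applied to $X^k$ with an error $\epsilon'$. The disc $A(p)E(\cd)$ is orthogonal to $\nu(p)$, so (ii) and Pythagoras' theorem give
\[
|X^{k+1}-X|\le\sqrt{|\nu|^2+\delta^2}+|v|+\epsilon'\quad\text{on }\Gamma.
\]
By this and (iv), $X^{k+1}$ is as required if $v$ and $\epsilon'$ are small.

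Take $Y=X^n$. Then $\dist_Y(p_0,bM)\ge\epsilon\sqrt n/4>\Lambda$ and $|Y-X|\le\epsilon/\sqrt2$ on $\Gamma$. By invariance and the maximum principle, the last bound holds on $\overline M$.
\end{proof}

The next lemma is needed only for the injectivity statement in Theorem \ref{th:compact}.

\begin{lemma}\label{lem:generic}
Let $Z\subset\Gamma\times\Gamma$ be compact and disjoint from the diagonal. Every $X\in\Mcal_\I(\overline M)$ is a uniform limit of immersions $Y\in\Mcal_\I(\overline M)$ with $\pgot_Y=\pgot_X$ and $Y(p)\ne Y(q)$ for all $(p,q)\in Z$.
\end{lemma}

\begin{proof}
Put $\Phi=2\partial X$. For $(p,q)\in Z$ the points $p,q,\I(p),\I(q)$ are distinct, so $G(q)-G(p)$ can be prescribed for a smooth invariant map $G$ into $\r^3$. Lemma \ref{lem:periods}(a) with $\omega=dG$ shows that $\Re\int_p^qh\times\Phi$ can be prescribed for an invariant holomorphic $h$ with $[h\times\Phi]=0$. By compactness of $Z$, there is a finite dimensional real vector space $\Hcal$ of invariant holomorphic maps such that $h\mapsto[h\times\Phi]$ maps $\Hcal$ onto $H$, and $h\mapsto\Re\int_p^qh\times\Phi$ maps its kernel onto $\r^3$ for every $(p,q)\in Z$.

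Near $0$, the set $\Hcal_0=\{h\in\Hcal\colon[e^h\Phi]=[\Phi]\}$ is then a manifold tangent to that kernel. For $h\in\Hcal_0$ put $X_h=X(p_0)+\Re\int_{p_0}e^h\Phi$. The map $(h,p,q)\mapsto X_h(q)-X_h(p)$ is a submersion near $\{0\}\times Z$ in $\Hcal_0\times\Gamma\times\Gamma$, so its zero set there has dimension $\dim\Hcal_0-1$. Almost every small $h\in\Hcal_0$ lies outside the projection of this set, and we take $Y=X_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
Let $\Xcal_0$ be the set of immersions in $\Mcal_\I(\overline M)$ with the flux of $X$, and let $\Xcal$ be its closure in $\mathcal C^0(\overline M,\r^3)$. Convergence in $\Xcal$ implies $\mathcal C^1$ convergence on compact subsets of $M$. So the elements of $\Xcal$ are invariant, are harmonic and weakly conformal on $M$, and have the flux of $X$.

Exhaust $M$ by bordered domains $G_1\Subset G_2\Subset\cdots$ containing $p_0$, and fix a distance function $d$ on $\Gamma$. Let $\mathcal U_k$ be the set of those $Y\in\Xcal$ for which:
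\begin{enumerate}[\rm (a)]
\item For some $j\ge k$, $Y$ is an immersion on $\overline G_j$ and $\dist_Y(p_0,bG_j)>k$.
\item $Y(\Gamma)$ is covered by finitely many open balls whose radii satisfy $\sum_l r_l^{1+1/k}<1/k$.
\item $Y(p)\ne Y(q)$ whenever $p,q\in\Gamma$ and $d(p,q)\ge1/k$.
\end{enumerate}
Each condition is open in $\Xcal$. Any element of $\Xcal_0$ can be approximated within $\Xcal_0$ so as to satisfy (a), by Lemma \ref{lem:long}, and then also (c), by Lemma \ref{lem:generic}. Condition (b) holds on all of $\Xcal_0$, because smooth curves have finite length. Thus $\mathcal U_k$ is open and dense. By Baire's theorem there is $Y\in\bigcap_k\mathcal U_k$ with $\|Y-X\|_{0,\overline M}<\epsilon$.

By (a), $Y|_M$ is a complete immersion, and by (c), $Y|_\Gamma$ is injective. By (b), $Y(bM)=Y(\Gamma)$ has Hausdorff dimension at most $1$. The dimension is at least $1$, since $Y(\Gamma)$ contains a connected set with more than one point.
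\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro-compact}]
Write $\Scal_0=\Ncal/\I$, and let $\pgot$ be a flux map on $\Ncal$. Take the exhaustion \eqref{eq:exhaustion} with $R_0$ a pair of discs. Map one disc conformally onto a piece of a catenoid, and extend this map to the other disc by invariance. Apply Lemma \ref{lem:arc}, with $\Omega=\r^3$, at each of the finitely many steps where arcs are attached, and pass each time to a thin thickening. We obtain a bordered domain $M$, a deformation retract of $\Ncal$ up to homotopy and with $M/\I$ diffeomorphic to $\Scal_0$, together with $X\in\Mcal_\I(\overline M)$ of flux $\pgot$. After a small change of $\Gamma$ and $\I(\Gamma)$, the boundary of $M$ is real analytic. Put $\Scal=M/\I$. The map given by Theorem \ref{th:compact} descends to $\overline\Scal$ and has the required properties.
\end{proof}

\section{Complete minimal surfaces with a proper projection\\ into a convex domain}\label{sec:proper}

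Fix a convex domain $\Dcal\subset\r^2$, and write $\Pi(x_1,x_2,x_3)=(x_1,x_2)$. Theorem \ref{th:intro-proper} will follow from the next result, which is \cite[Theorem 4.1]{AL}.

\begin{theorem}\label{th:proper}
Let $U$ be a Runge bordered domain, let $X\in\Mcal_\I(\overline U)$ satisfy $\Pi X(\overline U)\subset\Dcal$, and let $\pgot$ be a flux map on $\Ncal$ extending $\pgot_X$. For every $\epsilon>0$ there are an invariant Runge domain $M\supset\overline U$ and $Y\in\Mcal_\I(M)$ such that:
\begin{itemize}
\item There is a diffeomorphism $M\to\Ncal$ that commutes with $\I$ and acts on homology as the inclusion does.
\item $\|Y-X\|_{1,\overline U}<\epsilon$ and $\pgot_Y=\pgot$.
\item $Y$ is complete, and $\Pi Y$ maps $M$ properly into $\Dcal$.
\end{itemize}
\end{theorem}

We need a minimal disc whose projection almost lies in a half-plane, while its boundary projects far from its center.

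\begin{lemma}\label{lem:catenoid}
Given $\eta,\rho>0$, there is a conformal minimal immersion $E=(E_1,E_2,E_3)$ of a neighborhood of $\cd$ with $E(0)=0$, $E_1\ge-\eta$ on $\cd$, and $|\Pi E|>\rho$ on $b\d$.
\end{lemma}

\begin{proof}
On the rectangle $B=[x_0-1,x_0+\ell]\times[-\pi,\pi]$ consider the catenoid
\[
F(x+iy)=\eta\,\big(x-x_0,\ \cosh x\cos y-\cosh x_0,\ \cosh x\sin y\big).
\]
We have $F(x_0)=0$ and $F_1\ge-\eta$. On the right side of $B$, $F_1=\eta\ell$. On the other three sides, $F_2\le\eta(\cosh(x_0-1)-\cosh x_0)$. So $|\Pi F|>\rho$ on $bB$ if $\ell$ and $x_0$ are large. Let $\varphi$ map $\d$ conformally onto the interior of $B$, with $\varphi(0)=x_0$. Take $E(\xi)=F(\varphi(t\xi))$ with $t<1$ close to $1$.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $L,L'\subset\Dcal$ be nonempty compact convex sets, and let $\widehat U$ be a thickening of $\overline U$, where $U$ is a bordered domain containing $p_0$. Let $X\in\Mcal_\I(\overline U)$ satisfy $\Pi X(\overline U)\subset\Dcal$ and $\Pi X(bU)\cap L=\emptyset$. Given $\epsilon,\Lambda>0$, there are a thickening $V\Subset\widehat U$ of $\overline U$ and $Y\in\Mcal_\I(\overline V)$ such that:
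\begin{enumerate}[\rm (i)]
\item $\|Y-X\|_{1,\overline U}<\epsilon$ and $\pgot_Y=\pgot_X$.
\item $\Pi Y(\overline V)\subset\Dcal$ and $\Pi Y(bV)\cap L'=\emptyset$.
\item $\Pi Y(\overline V\setminus U)\cap L=\emptyset$.
\item $\dist_Y(p_0,bV)>\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a thickening $M\Subset\widehat U$ of $\overline U$ with real analytic boundary $\Gamma\cup\I(\Gamma)$, so thin that $X\in\Mcal_\I(\overline M)$ and $\Pi X(\overline M\setminus U)\subset\Dcal\setminus L$. By Lemma \ref{lem:long} we may assume that $\dist_X(p_0,bM)>\Lambda$. Then $\dist_X(p_0,bU')>\Lambda$ for some thickening $U'\Subset M$ of $\overline U$.

Put $2\eta=\dist(\Pi X(\Gamma),L)>0$. For $p\in\Gamma$, let $n(p)$ be the unit vector pointing to $\Pi X(p)$ from the nearest point of $L$. It depends continuously on $p$, and by convexity
\[
\langle x-\Pi X(p),n(p)\rangle\le-2\eta\qquad\text{for all }x\in L.
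\]
Let $A(p)$ be the rotation about the vertical axis that takes $e_1$ to $(n(p),0)$. Take $E$ from Lemma \ref{lem:catenoid}, with $\rho>\max_\Gamma|\Pi X|+\max_{x\in L'}|x|$. The projections of the discs $X(p)+A(p)E(\cd)$ stay at distance at least $\eta$ from $L$, and the projections of their boundaries miss $L'$. Hence Lemma \ref{lem:main}, with $K=\overline{U'}$ and a small error, gives $Y\in\Mcal_\I(\overline M)$ satisfying (i) and
\[
\Pi Y(\overline{U'})\subset\Dcal,\quad \Pi Y(\overline M\setminus U)\cap L=\emptyset,\quad \Pi Y(bM)\cap L'=\emptyset,\quad \dist_Y(p_0,bU')>\Lambda.
\]

It remains to discard the part that projects outside $\Dcal$. The compact invariant set $Z=\overline{U'}\cup(\Pi Y)^{-1}(L')$ lies in the open set $O=M\cap(\Pi Y)^{-1}(\Dcal)$. Take a smoothly bounded compact invariant neighborhood of $Z$ in $O$, and keep its component containing $U'$. Add the components of its complement that are relatively compact in $M$, and let $V$ be the interior of the result. Then $V$ is a bordered domain that contains $\overline{U'}$ and is Runge in $M$. As $\overline M\setminus U$ consists of annuli, $V$ is a thickening of $\overline U$. Since $bV\subset O\setminus Z$, we have $\Pi Y(bV)\subset\Dcal\setminus L'$, and the convex hull property of harmonic maps gives (ii). Properties (iii) and (iv) follow from the last display.
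\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proper}]
Fix $p_0\in U$, and take the exhaustion \eqref{eq:exhaustion} with $R_0=\overline U$. Let $L_0$ consist of one point of $\Dcal\setminus\Pi X(bU)$, and let $L_0\subset L_1\subset\cdots$ be compact convex subsets of $\Dcal$ whose interiors cover $\Dcal$. Put $M_0=U$ and $Y^0=X$. For $j\ge1$ we construct bordered domains $M_j\Supset M_{j-1}$ and immersions $Y^j\in\Mcal_\I(\overline M_j)$, with $Y^j$ as close to $Y^{j-1}$ in $\mathcal C^1(\overline M_{j-1})$ as we wish, such that:
\begin{enumerate}[\rm (1$_j$)]
\item $U_j$ is a thickening of $\overline M_j$, and the flux of $Y^j$ is the restriction of $\pgot$.
\item $\Pi Y^j(\overline M_j)\subset\Dcal$ and $\Pi Y^j(bM_j)\cap L_j=\emptyset$.
\item $\Pi Y^j(\overline M_j\setminus M_{j-1})\cap L_{j-1}=\emptyset$.
\item $\dist_{Y^j}(p_0,bM_j)>j$.
\end{enumerate}
Note that (2$_0$) holds. The domain $U_j$ is a thickening of an admissible set $S$ with body $\overline M_{j-1}$. If $S$ has no arcs, apply Lemma \ref{lem:proper} to $Y^{j-1}$, with $L=L_{j-1}$, $L'=L_j$, $\widehat U=U_j$, and $\Lambda=j$. If $S$ has arcs, first apply Lemma \ref{lem:arc} with the domain $\Omega=(\Dcal\setminus L_{j-1})\times\r$. On a thin thickening $U'\Subset U_j$ of $S$, the resulting immersion has the right flux and projects $\overline{U'}\setminus M_{j-1}$ into $\Dcal\setminus L_{j-1}$. Then apply Lemma \ref{lem:proper} on $U'$ with the same data. This completes the induction.

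Conditions (2$_j$)--(4$_j$), and that of being an immersion, are open in $\mathcal C^1(\overline M_j)$. If the successive approximations are close enough, then $Y^j$ converges on $M=\bigcup_jM_j$ to some $Y\in\Mcal_\I(M)$ that satisfies all of these conditions, has flux $\pgot$, and has $\|Y-X\|_{1,\overline U}<\epsilon$. It is complete by (4$_j$). By (2$_j$), $\Pi Y(M)\subset\Dcal$. Conditions (3$_l$), $l>j$, give $(\Pi Y)^{-1}(L_j)\subset M_j$, so $\Pi Y\colon M\to\Dcal$ is proper.

Finally, stretch the collars given by (1$_j$) and use isotopy extension in $\Ncal/\I$. This yields diffeomorphisms $\overline M_j\to\overline U_j$ that commute with $\I$, are isotopic in $U_{j+1}$ to the inclusions, and extend one another. Their union is the required diffeomorphism $M\to\Ncal$. In particular $H_1(M,\z)\to H_1(\Ncal,\z)$ is injective, so $M$ is Runge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro-proper}]
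Write $\Scal=\Ncal/\I$, and let $\pgot$ be a flux map on $\Ncal$. Take \eqref{eq:exhaustion} with $R_0$ a pair of discs, and map $R_0$ invariantly onto a small piece of a catenoid in $\Omega=\Dcal\times\r$. One application of Lemma \ref{lem:arc} gives a Runge bordered domain $U\Subset U_1$ and $X\in\Mcal_\I(\overline U)$ as in Theorem \ref{th:proper}. The resulting immersion $Y$ descends to $M/\I\cong\Scal$ and has the required properties.
\end{proof}

\end{document}
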